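\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\title{A short proof of decorrelation estimates for continuous and discrete random Schr\"odinger operators in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shirley's decorrelation estimate at distinct energies for one-dimensional alloy-type and multimer operators. The proof treats the continuum and the lattice together, and it uses no localization, Wegner or Minami estimate. It also improves the bound from $Cl^2/L^{1+\gamma}$, for some $\gamma>0$, to $Cl^2/L^2$. The main step is a two-parameter spectral averaging inequality, deduced from Green's identity and the Cauchy--Schwarz inequality.
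\end{abstract}

\section{Introduction}

A typical operator covered by this article is
\begin{equation}\label{example}
H_\omega=-\frac{d^2}{dx^2}+\sum_{n\in\Z}\omega_n\mathbf 1_{(n,n+1)}\qquad\text{on }L^2(\R),
\end{equation}
where the couplings $\omega_n$ are independent and uniform on $[0,1]$. Write $H_\omega(\Lambda)$ for its Dirichlet restriction to a bounded interval $\Lambda$, $E_1<E_2<\cdots$ for the eigenvalues of this restriction, and $N$ for the integrated density of states. The spectrum near an energy $F$ is described by the point process
\[
\Xi_F=\sum_r\delta_{|\Lambda|(N(E_r)-N(F))}.
\]
If $N$ has a positive derivative at $F$, then $\Xi_F$ converges to a Poisson process as $|\Lambda|\to\infty$ \cite{GK,K14}. This rests on localization and on the Wegner and Minami estimates.

Germinet and Klopp \cite{GK} showed that the limits of $\Xi_F$ and $\Xi_G$ at two such energies are independent, given one more input: a small box should rarely have eigenvalues near both $F$ and $G$. Shirley \cite{S14} supplied this \emph{decorrelation estimate} for \eqref{example} and for several other models. We prove it in the following form, where $\Lambda_l=[-l,l]$.

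\begin{theo}\label{intro}
Let $F\neq G$ be real, $\alpha\in(0,1)$ and $k>0$. There is $C>0$ such that, for $L$ large and $kL^\alpha\le l\le L^\alpha/k$,
\begin{equation}\label{deco}
\Prob\left(\begin{aligned}
&\operatorname{tr}\mathbf 1_{[F-L^{-1},F+L^{-1}]}(H_\omega(\Lambda_l))\neq0,\\
&\operatorname{tr}\mathbf 1_{[G-L^{-1},G+L^{-1}]}(H_\omega(\Lambda_l))\neq0
\end{aligned}\right)\le C\,\frac{l^2}{L^2}.
\end{equation}
\end{theo}

The right-hand side is the product of the Wegner bounds for the two events.

\section{Models and main result}

The variables $(\omega_n)_{n\in\Z}$ are independent, with a common bounded density $\mu$ supported in $[-M,M]$.

\subsection{Models}

We consider operators
\[
H_\omega=H_0+\sum_{n\in\Z}\omega_nq_n,\qquad q_n=q(\cdot-\tau n),
\]
where $q\ge0$ is bounded and compactly supported. They are of two types.

\paragraph{(C) Continuous models.} Here $H_0=-d^2/dx^2$ on $L^2(\R)$ and $\tau=1$. The function $q$ is measurable, and is bounded below by a positive constant on an interval of length one. The operator $H_\omega(\Lambda)$ has Dirichlet boundary conditions.

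\paragraph{(D) Discrete models.} Here $\tau\ge1$ is an integer, $q$ is positive at $\tau$ consecutive sites, and on $\ell^2(\Z)$
\[
(H_0u)(x)=-b_{x+1}u(x+1)-b_xu(x-1),\qquad K^{-1}\le|b_x|\le K.
\]
The sequence $b$ need not be periodic. The operator $H_\omega(\Lambda)$ is the restriction to $\ell^2(\Lambda\cap\Z)$. Conjugating by a diagonal matrix of signs, we may and do assume $b_x>0$.

\medskip
These types include the three families of \cite{S14}. The continuous alloy-type models are of type (C). The discrete alloy-type models are of type (D) with $\tau=1$ and $b\equiv1$; if the single-site potential is nonpositive, change the signs of $q$ and $\omega$. The multimer models are of type (D) with $q$ supported on $\{0,\dots,\tau-1\}$.

\subsection{Assumptions}

We assume nothing further. In particular, the hypotheses (W), (Loc) and (M) of \cite{S14} are not needed. Our constants depend on $b$ only through $K$, so $b$ may also be random and independent of $\omega$. The upper bound on $b$ is implicit in \cite{S14}, where the Jacobi operator maps $\ell^2(\Z)$ into itself.\footnote{It cannot be omitted. Take $\tau=4$, $q=\mathbf 1_{\{0,1,2,3\}}$, $b_{4j+3}=e^{|j|}$, and all other $b_x=1$. The vectors $\delta_{4j}\pm\delta_{4j+1}-b_{4j-1}^{-1}\delta_{4j-2}\mp b_{4j+3}^{-1}\delta_{4j+3}$ are quasimodes with energies $\omega_j\mp1$ and error $O(e^{-|j|})$. Let $\mu$ be uniform on $[0,1]$, $F=-1/2$, $G=3/2$ and $j=\lfloor l/8\rfloor$. The probability in \eqref{deco} is then at least $c/L$, which exceeds $Cl^2/L^{1+\gamma}$ for $\alpha<\gamma/2$ and $L$ large.}

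\subsection{Main result}

\begin{theo}\label{main}
Let $H_\omega$ be of type \textup{(C)} or \textup{(D)}, and let $F\ne G$ be real. There are $\kappa,c,C>0$ such that, for every bounded interval $\Lambda$ and all intervals $I\subset[F-\kappa,F+\kappa]$ and $J\subset[G-\kappa,G+\kappa]$,
\[
\Prob\big(H_\omega(\Lambda)\text{ has an eigenvalue in $I$ and one in $J$}\big)
\le C\big(|\Lambda|^2|I||J|+e^{-c|\Lambda|}\big).
\]
\end{theo}

Take $|I|=|J|=2/L$ and $\Lambda=\Lambda_l$ with $l\ge kL^\alpha$. The exponential term is at most $L^{-2}$ for large $L$, so \eqref{deco} holds for all these models. This is the main theorem of \cite{S14} (Theorem 2.2 there), with $\gamma=1$.

Decorrelation estimates go back to Klopp \cite{K11}, who treated the discrete Anderson model. His method was extended to other lattice models in \cite{T14,S13}, to the continuum in \cite{S14}, and to single-site potentials without the covering condition, outside a discrete set of energies, in \cite{S15}. Higher-rank lattice models at well separated energies are studied in \cite{HKS}. The method first uses localization to pass to boxes of polylogarithmic size. There, either the gradients of the two eigenvalues are almost collinear, or some $2\times2$ Jacobian is not too small. The second case is handled by a Hessian bound, which needs a Minami estimate. In \cite{S14}, the first case is handled by computing resultants in Pr\"ufer coordinates and by estimating sublevel sets of analytic functions.

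We keep Klopp's alternative, and his use of many independent pieces of the box to make collinearity unlikely. From \cite{S14} we take the idea of viewing collinearity as a system of quadratic equations that depends analytically on $\omega$, and of testing it at a large constant coupling, where solutions do not oscillate. The change of variables from couplings to eigenvalues follows Aizenman and Warzel \cite{AW}. They work with rank-one potentials and bound the multiplicity of this map by counting solutions of polynomial equations.

Two things make the present proof short. First, we bound the multiplicity by Green's identity. This works for potentials of any rank and for two couplings at any distance, and it requires no lower bound on spectral gaps. It replaces localization and the Hessian and Minami estimates. Second, we need non-collinearity only with a fixed tolerance, on blocks of a fixed length. A qualitative statement then suffices, and no resultant or sublevel set has to be computed. Besides basic facts on linear equations and on perturbation of simple eigenvalues, we use only Hilbert's Nullstellensatz and the fact that a nonzero analytic function on $\R^d$ vanishes on a null set.

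\section{Proof of Theorem~\ref{main}}

We assume $F<G$. Constants may depend on the model and on $F,G$, but not on $\omega,\Lambda,I,J$. In case (D), integrals in $x$ are sums.

A \emph{solution at energy $E$} is a solution of $H_\omega u=Eu$ on the whole line, with no condition at infinity. Its \emph{Cauchy data} at $x$ are $(u(x),u'(x))$ in case (C) and $(u(x),u(x+1))$ in case (D). The eigenvalues of $H_\omega(\Lambda)$ are simple. We take its eigenfunctions real and normalized on $\Lambda$, and we extend them to solutions.

We group the couplings in pairs, so that each group acts on two consecutive sites in case (D). Put
\[
Q_n=q_{2n}+q_{2n+1},\qquad \langle f,g\rangle_n=\int Q_nfg,\qquad m_n(f)=\langle f,f\rangle_n .
\]
There is no complex conjugation in these formulas. Let $S_n=S_0+2\tau n$ be the convex hull of the support of $Q_n$, and let $\cN=\{n:S_n\subset\Lambda\}$. This is an interval of at most $C|\Lambda|$ integers.

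\begin{lem}\label{basic}
There are $A,C_0>1$ with the following properties. Let $u$ and $\tilde u$ be nonzero real solutions for $\omega$ and $\tilde\omega\in[-M,M]^\Z$ respectively, at the same energy $E$, where $E$ is within distance one of $F$ or $G$.
\begin{enumerate}
\item[\textup{(i)}] $0<m_n(u)\le A^{|n-i|}m_i(u)$ for all $n,i\in\Z$.
\item[\textup{(ii)}] If $\cN\neq\emptyset$, then $\int_\Lambda u^2\le C_0\sum_{n\in\cN}m_n(u)$.
\item[\textup{(iii)}] If $\|\omega-\tilde\omega\|_\infty\le\delta$, and the Cauchy data of $u$ and $\tilde u$ are proportional at some point within distance one of $S_n$, then
\[
|\langle u,\tilde u\rangle_n|\ge(1-C_0\delta)\sqrt{m_n(u)m_n(\tilde u)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $|u|_x$ be the norm of the Cauchy data at $x$. By Gronwall's lemma, or by iterating the recursion, $|u|_y\le e^{C|x-y|}|u|_x$. Moreover
\[
C^{-1}|u|_x^2\le m_n(u)\le C|u|_x^2\qquad\text{if }\operatorname{dist}(x,S_n)\le1 .
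\]
The lower bound holds in case (D) because $Q_n$ is positive at two consecutive sites. In case (C), $Q_n$ is bounded below on an interval of length one, and on that interval $\|u\|_\infty+\|u'\|_\infty\le C(\|u\|_2+\|u''\|_2)\le C'\|u\|_2$. This gives (i). It also gives (ii), since every point of $\Lambda$ is at bounded distance from some $S_n$ with $n\in\cN$.

For (iii), rescale $\tilde u$ so that the Cauchy data agree at the given point $x$. Variation of constants gives $|u-\tilde u|\le C\delta|u|_x$ on $S_n$, hence $m_n(u-\tilde u)\le C_0^2\delta^2m_n(u)$. The angle $\theta$ between $u$ and $\tilde u$ for $\langle\cdot,\cdot\rangle_n$ therefore satisfies $|\cos\theta|\ge1-|\sin\theta|\ge1-C_0\delta$.
\end{proof}

For two nonzero real solutions $u$ and $v$, set
\[
h_n=\log\frac{m_n(u)}{m_n(v)}.
\]
For eigenfunctions, $m_n(u)$ and $m_n(v)$ are the derivatives of the eigenvalues in the direction $Q_n$. Collinearity of the two gradients thus corresponds to $h$ being constant.

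Let $0<\kappa\le1$. Call a finite interval $B\subset\Z$ \emph{$\kappa$-bad} for $\omega$ if there are nonzero real solutions $u$ and $v$, at energies in $[F-\kappa,F+\kappa]$ and $[G-\kappa,G+\kappa]$ respectively, such that
\[
|h_i-h_j|\le2\kappa\qquad\text{for all }i,j\in B .
\]
Otherwise call it \emph{good}. Badness depends only on the potential in the convex hull of $\bigcup_{i\in B}S_i$. It is a closed condition, as one sees by normalizing the Cauchy data. The first of our two main lemmas says that it is rare.

\begin{lem}\label{collinear}
There is $R\in\N$ with the following property. For every $p>0$ there is $\kappa\in(0,1]$ such that each interval $B_n=\{n-R,\dots,n+R\}$ is $\kappa$-bad with probability at most $p$.
\end{lem}

The second lemma is the averaging inequality. Let $I\subset[F-1,F+1]$ and $J\subset[G-1,G+1]$ be intervals. For $i,j\in\cN$ put
\[
Z_{ij}=\sum_{(u,v)}m_i(u)\,m_j(v)\,\mathbf 1_{\{|h_i-h_j|\ge\kappa\}} .
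\]
Here $u$ and $v$ run over the eigenfunctions of $H_\omega(\Lambda)$ with eigenvalues in $I$ and $J$ respectively, one for each eigenvalue. Let $\mathbb E_{ij}$ denote the average over $\omega_{2i},\omega_{2i+1},\omega_{2j},\omega_{2j+1}$, the other couplings being fixed in $[-M,M]$.

\begin{lem}\label{average}
For all $i,j\in\cN$ and $\kappa\in(0,1]$, we have $\mathbb E_{ij}Z_{ij}\le C\kappa^{-3}|I||J|$.
\end{lem}

The two lemmas are proved in Subsections~\ref{seccol} and~\ref{secav}. We first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $A$ from Lemma~\ref{basic} and $R$ from Lemma~\ref{collinear}. Fix an integer $D>2R$ so large that no coupling affects the badness of two of the intervals $B_n$, $n\in D\Z$. We call these intervals \emph{blocks}. Let $\kappa$ be given by Lemma~\ref{collinear} for $p=(2A)^{-D}$. The blocks are then bad independently, each with probability at most $p$.

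The set $\cN$ contains at least $c|\Lambda|-C$ blocks. Hence, outside an event of probability $Ce^{-c|\Lambda|}$, it contains a good one. Let $\Omega$ be the event that $\cN$ contains a good block and that $H_\omega(\Lambda)$ has eigenvalues in $I$ and in $J$. It remains to show that $\Prob(\Omega)\le C|\Lambda|^2|I||J|$.

For $n,i,j\in\cN$, consider the blocks that lie strictly between $n$ and $i$ and are affected by none of $\omega_{2i},\omega_{2i+1},\omega_{2j},\omega_{2j+1}$. Let $\cB_{nij}$ be the event that all of them are bad. There are at least $|n-i|/D-6$ such blocks, so
\begin{equation}\label{tail}
\Prob(\cB_{nij})\le p^{-6}(2A)^{-|n-i|}.
\end{equation}

Let $\omega\in\Omega$, and let $u,v$ be eigenfunctions with eigenvalues in $I,J$. Given $n,j\in\cN$, choose a good block in $\cN$ nearest to $n$. Two values of $h$ on this block differ by more than $2\kappa$, so the block contains an index $i$ with $|h_i-h_j|\ge\kappa$. As the block is a nearest one, $\cB_{nij}$ occurs. By Lemma~\ref{basic}(i),
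\[
m_n(u)m_j(v)\le A^{|n-i|}m_i(u)m_j(v)\le A^{|n-i|}\mathbf 1_{\cB_{nij}}Z_{ij}.
\]
Summing over $n,j\in\cN$ and using Lemma~\ref{basic}(ii), we get
\[
\mathbf 1_\Omega\le C_0^2\sum_{n,i,j\in\cN}A^{|n-i|}\mathbf 1_{\cB_{nij}}Z_{ij}.
\]
The event $\cB_{nij}$ does not depend on the variables averaged in $\mathbb E_{ij}$. Lemma~\ref{average} and \eqref{tail} therefore give
\[
\Prob(\Omega)\le C\kappa^{-3}p^{-6}|I||J|\sum_{n,i,j\in\cN}2^{-|n-i|}\le C'|\Lambda|^2|I||J|.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{collinear}}\label{seccol}

A translation by $2\tau n$ preserves the law of $\omega$ and shifts $b$. It thus suffices to treat $B_0$, uniformly for $b$ in the compact space $[K^{-1},K]^\Z$. In case (C), ignore $b$.

Parametrize the pairs $(u,v)$ of \emph{complex} solutions at energies $F$ and $G$ by their Cauchy data $z\in\C^4$ at the origin. Then
\[
P_n(z)=m_n(u)-m_n(v)
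\]
is a quadratic form in $z$. Its coefficients depend on finitely many coordinates of $\omega$ and $b$. They are continuous in $(\omega,b)$ and entire in $\omega$.

\paragraph{One configuration.} Lemma~\ref{nonosc} in the appendix gives $\lambda\in\R$ such that, for $\omega\equiv\lambda$ and every $b$, the forms $P_n$, $n\in\Z$, have no common zero except $z=0$. It does not matter whether $\lambda$ lies in the support of $\mu$. For this $\omega$, the compact sets $\{(z,b):|z|=1,\ P_n(z)=0\}$ have empty intersection, and so do finitely many of them. Hence there is $R$ such that, for $\omega\equiv\lambda$ and every $b$,
\begin{equation}\label{nozero}
\text{the forms $P_n$, $|n|\le R$, have no common zero in }\C^4\setminus\{0\}.
\end{equation}

\paragraph{Almost every configuration.} Fix $b$. By the Nullstellensatz, \eqref{nozero} holds if and only if, for some $d\ge2$, the linear map
\[
(g_n)_{|n|\le R}\longmapsto\sum_{|n|\le R}g_nP_n,
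\]
from tuples of forms of degree $d-2$ to forms of degree $d$, is onto. Choose $d$ for which it is onto at $\omega\equiv\lambda$, and a maximal minor of its matrix that is nonzero there. This minor is a nonzero analytic function of finitely many couplings, so it is nonzero almost surely. Thus, for every $b$, \eqref{nozero} holds almost surely.

\paragraph{Stability.} Suppose that the conclusion fails for this $R$ and some $p>0$. Then there are $\kappa_\nu\to0$ and sequences $b^{(\nu)}$ such that $B_0$ is $\kappa_\nu$-bad for $(\omega,b^{(\nu)})$ with probability greater than $p$. We may assume that $b^{(\nu)}$ converges to some $b$. With probability at least $p$, badness occurs for infinitely many $\nu$. For such an $\omega$, normalize the Cauchy data of each of the two solutions, which only adds a constant to $h$, and pass to a convergent subsequence. The limits are nonzero real solutions $u,v$ for $(\omega,b)$, at energies $F,G$, with $h$ constant on $B_0$. After rescaling $v$ we have $h=0$ on $B_0$. So \eqref{nozero} fails for $b$ with probability at least $p$, a contradiction.\qed

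\subsection{Proof of Lemma~\ref{average}}\label{secav}

Since $Z_{ii}=0$, assume $i\ne j$. Substitute
\[
(\omega_{2i},\omega_{2i+1},\omega_{2j},\omega_{2j+1})=(s,\,s+s',\,t,\,t+t').
\]
The Jacobian is one, the joint density is at most $\|\mu\|_\infty^4$, and $|s'|,|t'|\le2M$. Fix $s'$ and $t'$. The operator is then a fixed one plus $sQ_i+tQ_j$, and $(s,t)$ ranges over a rectangle $T\subset[-M,M]^2$. It suffices to prove
\begin{equation}\label{goal}
\int_TZ_{ij}\,ds\,dt\le C\kappa^{-3}|I||J|.
\end{equation}

Being simple, the eigenvalues $E_r(s,t)$ are smooth. Let $u,v$ be the eigenfunctions for $E_r,E_{r'}$. By the Hellmann--Feynman formula, the map $\Phi_{rr'}=(E_r,E_{r'})$ has Jacobian
\[
\det D\Phi_{rr'}=m_i(u)m_j(v)-m_j(u)m_i(v).
\]
The ratio of the two products is $e^{h_i-h_j}$. Since $1-e^{-\kappa}\ge\kappa/2$, it follows that
\begin{equation}\label{jac}
m_i(u)m_j(v)\le\frac2\kappa\,|\det D\Phi_{rr'}|\qquad\text{when }|h_i-h_j|\ge\kappa .
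\end{equation}

Cut $T$ into at most $C\kappa^{-2}$ rectangles with sides at most $\delta=\kappa/(4C_0)$. Fix one of them and a sign $\sigma=\pm1$. Let $X_{rr'}$ be the set of points of this rectangle at which $E_r\in I$, $E_{r'}\in J$ and $\sigma(h_i-h_j)\ge\kappa$.

\medskip\noindent
\textbf{Claim.} \emph{The maps $\Phi_{rr'}|_{X_{rr'}}$ are injective, and their images are pairwise disjoint.}

\medskip
Granting the claim, the change of variables formula gives
\[
\sum_{r,r'}\int_{X_{rr'}}|\det D\Phi_{rr'}|\,ds\,dt\le|I||J|.
\]
Using \eqref{jac} and summing over the rectangles and the two signs, we obtain \eqref{goal}.

\medskip
We now prove the claim. Exchanging $i$ and $j$ if necessary, assume $\sigma=1$. At a given point $(s,t)$, an eigenvalue determines its index. So if the claim fails, two distinct points $(s,t)$ and $(\tilde s,\tilde t)$ of the rectangle give the same pair of eigenvalues, and $h_i-h_j\ge\kappa$ at both. Denote the eigenfunctions by $u,v$ at the first point and by $\tilde u,\tilde v$ at the second. Green's identity gives
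\begin{align*}
(s-\tilde s)\langle u,\tilde u\rangle_i+(t-\tilde t)\langle u,\tilde u\rangle_j&=0,\\
(s-\tilde s)\langle v,\tilde v\rangle_i+(t-\tilde t)\langle v,\tilde v\rangle_j&=0.
\end{align*}
As the points are distinct, the determinant of this system vanishes:
\begin{equation}\label{green}
\langle u,\tilde u\rangle_i\langle v,\tilde v\rangle_j=\langle u,\tilde u\rangle_j\langle v,\tilde v\rangle_i .
\end{equation}

The two potentials coincide to the left of $S_i\cup S_j$ and to its right, and $u,\tilde u$ satisfy the same boundary conditions. Their Cauchy data are therefore proportional at the left end of one of the intervals $S_i,S_j$ and at the right end of the other. The same holds for $v,\tilde v$. Hence Lemma~\ref{basic}(iii) applies to both pairs at both indices, \emph{whatever the distance between $i$ and $j$}. Using it, then $h_i-h_j\ge\kappa$ at both points, and then the Cauchy--Schwarz inequality, we find
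\begin{align*}
|\langle u,\tilde u\rangle_i\langle v,\tilde v\rangle_j|
&\ge(1-\kappa/4)^2\sqrt{m_i(u)m_j(v)\,m_i(\tilde u)m_j(\tilde v)}\\
&\ge(1-\kappa/4)^2e^{\kappa}\sqrt{m_j(u)m_i(v)\,m_j(\tilde u)m_i(\tilde v)}\\
&>|\langle u,\tilde u\rangle_j\langle v,\tilde v\rangle_i|.
\end{align*}
The last inequality is strict because the square root is positive and $(1-\kappa/4)^2e^\kappa>1$. This contradicts \eqref{green}.\qed

\appendix
\section{Non-oscillating solutions at large constant coupling}

\begin{lem}\label{nonosc}
Let $F<G$. There is $\lambda\in\R$, the same for all $b\in[K^{-1},K]^\Z$, such that the following holds for $\omega\equiv\lambda$. If $u$ and $v$ are complex solutions at energies $F$ and $G$, and $m_n(u)=m_n(v)$ for all $n\in\Z$, then $u=v=0$.
\end{lem}

\begin{proof}
The function $\sum_nq_n$ is bounded above and below by positive constants. Choose $\lambda$ so that, for $E\in\{F,G\}$, the function $U_E=\lambda\sum_nq_n-E$ is at least $1$ in case (C) and at least $3K$ in case (D). Let $\varphi_E$ be the solution with Cauchy data at the origin $(1,0)$ in case (C) and $(1,1)$ in case (D). We first check that
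\begin{equation}\label{growth}
\varphi_E(x)\ge ce^{c|x|},\qquad \lim_{x\to\pm\infty}\frac{\varphi_G(x)}{\varphi_F(x)}=0 .
\end{equation}
Reflection preserves the bounds on $U_E$ and $b$, so it is enough to consider $x\ge0$.

In case (C), $\varphi_E\ge\cosh x$. The function $y_E=\varphi_E'/\varphi_E$ solves $y_E'=U_E-y_E^2$ with $y_E(0)=0$, so $0\le y_E\le C$. The difference $g=y_F-y_G$ solves $g'=G-F-(y_F+y_G)g$ with $g(0)=0$. Hence $g(x)\ge(G-F)\int_0^xe^{-2Ct}dt$. Since $g$ is the derivative of $\log(\varphi_F/\varphi_G)$, this proves \eqref{growth}.

In case (D), the ratio $y_E(x)=\varphi_E(x+1)/\varphi_E(x)$ satisfies $y_E(0)=1$ and
\[
b_{x+1}\,y_E(x)=U_E(x)-\frac{b_x}{y_E(x-1)}.
\]
By induction, $2\le y_E(x)\le C$ and $y_F(x)-y_G(x)\ge(G-F)/K$ for $x\ge1$. This again proves \eqref{growth}.

Now let $f$ be a solution at energy $E$, and let $w$ be its Wronskian with $\varphi_E$, a constant. The quotient $f/\varphi_E$ has derivative $w/\varphi_E^2$ in case (C), and increments $w/(b_{x+1}\varphi_E(x)\varphi_E(x+1))$ in case (D). By \eqref{growth}, it has finite limits at $\pm\infty$. If both limits are zero, then $w=0$, and so $f=0$.

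Let $a_\pm$ be the limits of $u/\varphi_F$. The quotient $v/\varphi_G$ is bounded, so $v/\varphi_F$ tends to zero at $\pm\infty$ by \eqref{growth}. Since $m_n(f)/m_n(\varphi_F)$ is a weighted average of $(f/\varphi_F)^2$ over $S_n$,
\[
a_\pm^2=\lim_{n\to\pm\infty}\frac{m_n(u)}{m_n(\varphi_F)}=\lim_{n\to\pm\infty}\frac{m_n(v)}{m_n(\varphi_F)}=0 .
\]
Hence $u=0$. Then $m_n(v)=0$ for all $n$, and the same argument with $\varphi_G$ gives $v=0$.
\end{proof}

\end{document}
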